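\documentclass[twocolumn,nofootinbib,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Es}{E_{\sf sph}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Two Higgs boson couplings as a probe of the sphaleron energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sphaleron energy controls baryon number violation in the broken electroweak phase. Kanemura and Tanaka found in several models that its deviation from the standard model value is proportional to that of the triple Higgs boson coupling, with the opposite sign. We show that a second term, proportional to the deviation in the $hVV$ coupling, arises at the same order and can reverse this sign. For any number of unmixed singlet scalars with non-negative mass parameters and portal couplings, we prove a relation with both couplings whose coefficients lie in intervals fixed by the standard model sphaleron. The proof applies to the full one-loop determinant, with no expansion in derivatives or inverse masses. We also bound the effect of the change in the field configuration from both sides.
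\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson $h(125)$ has so far behaved as the standard model (SM) predicts, but its potential is only weakly constrained. The SM also fails to account for the baryon asymmetry of the Universe. Both facts motivate extended Higgs sectors.

In electroweak (EW) baryogenesis~\cite{Kuzmin} and in leptogenesis~\cite{Fukugita}, the baryon number is changed by thermal transitions over the sphaleron. This saddle point was found by Manton and by Klinkhamer and Manton~\cite{KM}, and was studied further in Refs.~\cite{Burzlaff,AKY,Matchev}. Its energy in the SM is about $9.1$~TeV.

New physics shifts this value. Spannowsky and Tamarit computed the shift for deformed potentials and for a minimal composite Higgs model (MCHM)~\cite{ST}. Gan, Long and Wang treated dimension-six operators, including those with derivatives~\cite{Gan}, and dimension-eight operators have recently been considered~\cite{Ogawa}. Such expansions fail when the new particles get most of their mass from the Higgs field. This non-decoupling case, which favors a strongly first order phase transition, is usually described by a one-loop effective potential~\cite{KNT}. Ref.~\cite{Wu} reviews recent work on the sphaleron rate.

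Can the shift be inferred from collider data? Kanemura and Tanaka~\cite{KT} proposed the relation
\begin{equation}
\Delta\Es=-A^{\rm new}\,\delta_h,\qquad
\delta_h\equiv\frac{\Delta\lambda_{hhh}}{\lambda_{hhh}^{\rm SM}},
\label{eq:KT}
\end{equation}
with $A^{\rm new}>0$. They obtained it model by model, with $A^{\rm new}$ ranging from $0.149$ to $1.939$~TeV. They kept the SM field configuration, after checking this approximation numerically, and they replaced the loop of their $O(N)$ singlet model by its effective potential. They also suggested looking at the $hVV$ couplings ($V=W,Z$) in models with a modified kinetic term.

In this Letter, we remove both approximations and allow a general spectrum of singlets. We find that Eq.~\eqref{eq:KT} must be replaced by
\begin{equation}
\Delta\Es=-A\,\delta_h-B\,\delta_V,\qquad
\delta_V\equiv\frac{\Delta g_{hVV}}{g_{hVV}^{\rm SM}}.
\label{eq:main}
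\end{equation}
The coefficients obey bounds which hold in the decoupling and non-decoupling regimes alike. Since $B$ is an order of magnitude larger than $A$, the second term matters even for small $\delta_V$. It cancels about half of the shift for a portal coupling of unity. The same relation covers the dimension-six model and both MCHMs of Ref.~\cite{KT}.

For very heavy new physics, a linear relation of this form is implicit in the operator analysis of Ref.~\cite{Gan}. Our results go beyond that limit by means of two inequalities which, to our knowledge, are new. One states that the two-derivative approximation is an upper bound on the exact singlet vacuum energy of the sphaleron. The other gives the minimum energy cost of any deformation of the Higgs profile.

\section{Sphaleron in the standard model}

As in Ref.~\cite{KT}, we neglect the hypercharge and the loops of SM particles, and use the spherical ansatz~\cite{KM,AKY}. It contains a gauge profile $R(r)$ and a Higgs profile $S(r)=\sqrt{2\Phi^\dagger\Phi}/v$, with $r$ in units of $1/m_W$. We set $z=1-S^2$, $\kappa=m_h/m_W$ and $E_0=\pi v^2/m_W$. The energy is
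\begin{align}
E^{\rm SM}[R,S]=E_0\int_0^\infty\! dr\Big[&R'^2+\frac{(1-R^2)^2}{2r^2}+2r^2S'^2\nonumber\\
&+S^2(1-R)^2\Big]+\av{z^2},
\label{eq:ESM}
\end{align}
where
\begin{equation}
\av{f}\equiv\frac{m_h^2v^2}{8}\int d^3x\,f=\frac{E_0\kappa^2}{2}\int_0^\infty dr\,r^2f .
\end{equation}
The pair $(R,S)$ runs from $(-1,0)$ at the origin to $(1,1)$ at infinity. In every model below, $\Es$ means the minimum of the energy over such pairs.

We use the standard facts~\cite{KM,Burzlaff,AKY} that the SM minimum is attained by a smooth solution $(R_0,S_0)$ of
\begin{align}
r^2R''&=-(1-R)\,[R(1+R)+r^2S^2],\label{eq:R}\\
2(r^2S')'&=S\,[(1-R)^2-\kappa^2r^2z].\label{eq:S}
\end{align}
It has $|R_0|<1$ and $0<S_0<1$ for $r>0$. It behaves as $R_0=-1+O(r^2)$ and $S_0=O(r)$ at the origin, and it approaches the vacuum exponentially.

We need two further properties, which are proved in Appendix~\ref{app:SM}. The first concerns the shape of the profile:
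\begin{equation}
S_0S_0'/r\ \ \text{is non-negative and non-increasing.}
\label{eq:shape}
\end{equation}
The second is that every pair $(R,S)$ satisfies
\begin{align}
&E^{\rm SM}[R,S]\ge\Es^{\rm SM}+\av{\Theta},\nonumber\\
&\Theta=\tfrac23\,(S_0-S)_+^2\,(1+2S/S_0),
\label{eq:stab}
\end{align}
where $(x)_+=\max(x,0)$.

Our bounds involve a few integrals of $S_0$. For $0\le\eta\le1$ we define
\begin{align}
w_1(z)&=-3(1-z)^2\ln(1-z)-3z+\tfrac92z^2,\nonumber\\
w_\eta(z)&=\frac{w_1(\eta z)}{\eta^3}=\sum_{n\ge3}\frac{6\,\eta^{n-3}z^n}{n(n-1)(n-2)} .
\label{eq:w}
\end{align}
With $z_0=1-S_0^2$, the integrals are
\begin{align}
&A(\eta)=\tfrac12\av{w_\eta(z_0)},\qquad P=\av{z_0^2},\nonumber\\
&K(\eta)=2E_0\int_0^\infty dr\,\frac{r^2S_0^2S_0'^2}{1-\eta z_0},\nonumber\\
&Q=\tfrac18\av{S_0^2\,w_1'(z_0)^2},\quad
M_*^2=\frac{\int d^3x\,(\nabla^2z_0)^2}{10\int d^3x\,(\nabla z_0)^2}.
\label{eq:const}
\end{align}
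Both $A(\eta)$ and $K(\eta)$ increase with $\eta$. The values $A(0)$ and $A(1)$ are the coefficients $A^{\rm dim\,6}$ and $A^{\rm ND}$ of Ref.~\cite{KT}.

To indicate their sizes we use the fit $S_0\simeq\tanh br$ with $b\simeq1.06$~\cite{TW,Matchev}. The integrals $I_n=\int_0^\infty{\rm sech}^{2n}x\,dx$ and $J_n=\int_0^\infty x^2{\rm sech}^{2n}x\,dx$ follow from $I_1=1$, $J_1=\pi^2/12$ and
\begin{equation}
I_{n+1}=\frac{2nI_n}{2n+1},\qquad J_{n+1}=\frac{2nJ_n-I_n/n}{2n+1}.
\end{equation}
The fit then gives
\begin{align}
&\av{z_0^n}=\frac{E_0\kappa^2J_n}{2b^3},\qquad K(0)=\frac{2E_0(J_2-J_3)}{b},\nonumber\\
&K(1)=\frac{2E_0J_2}{b},\quad
\frac{M_*^2}{b^2m_W^2}=\frac{4J_2-12J_3+9J_4+\frac4{15}}{10(J_2-J_3)},\nonumber
\end{align}
and hence Table~\ref{tab}. Our $A(0)$ and $A(1)$ are $15\%$ below the values $0.149$ and $0.182$~TeV reported in Ref.~\cite{KT}, so the numbers below should be trusted only to about this accuracy. The inequalities are stated for the exact integrals and do not use the fit.

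\begin{table}[t]
\caption{The integrals of Eq.~\eqref{eq:const} in TeV, for $S_0=\tanh(1.06\,r)$, $v=246$~GeV, $m_h=125$~GeV and $m_W=80.4$~GeV.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$A(0)$&$A(1)$&$P$&$K(0)$&$K(1)$&$Q$&$M_*$\\ \hline
0.126&0.155&0.52&0.49&0.96&0.093&0.054\\ \hline
\end{tabular}
\end{table}

\section{Sphaleron in new physics models}

We add any number of real gauge singlets $\chi_i$ with
\begin{equation}
\Delta V=\sum_i\Big(\frac{\mu_i^2}{2}+\lambda_i\Phi^\dagger\Phi\Big)\chi_i^2,\quad
\mu_i^2\ge0,\ \lambda_i>0 .
\label{eq:model}
\end{equation}
Their quartic self-couplings do not enter at one loop. No relation among the parameters is assumed. The masses are $M_i^2=\mu_i^2+\lambda_iv^2$, and $\eta_i=\lambda_iv^2/M_i^2$ ranges from $0$ (decoupling) to $1$ (non-decoupling). We define
\begin{equation}
c_i=\frac{\lambda_i^3v^4}{12\pi^2m_h^2M_i^2},\qquad
\zeta_i=\frac{\lambda_i^2v^2}{48\pi^2M_i^2},
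\end{equation}
together with $c=\sum_ic_i$, $\zeta=\sum_i\zeta_i$ and
\begin{equation}
A=\sum_i\frac{c_i}{c}A(\eta_i),\qquad
\rho=\frac{1}{1+M_*^2/\min_iM_i^2}.
\label{eq:Adef}
\end{equation}

We shall prove two statements. At one-loop order, Eq.~\eqref{eq:main} holds with
\begin{gather}
A(0)\le A\le A(1),\label{eq:Awin}\\
2P+2\rho K(0)-3A(1)\le B\le2P+2K(1)-A(0).\label{eq:Bwin}
\end{gather}
When the energy including the singlet determinant is instead minimized over both profiles, the shift obeys
\begin{equation}
-Ac-\frac{Q\,c^2}{1-\beta c}\le\Delta\Es\le-Ac+[P+K(1)]\,\zeta,
\label{eq:full}
\end{equation}
where $\beta=9/(4\sqrt e)\simeq1.36$. The upper bound holds for all $c$, and the lower bound for $c<1/\beta\simeq0.73$.

Setting $\rho=0$ makes Eq.~\eqref{eq:Bwin} independent of the spectrum. For singlets heavier than the Higgs boson $\rho\gtrsim0.84$, and Table~\ref{tab} gives
\begin{equation}
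A\simeq0.13\text{--}0.16~{\rm TeV},\qquad B\simeq1.4\text{--}2.8~{\rm TeV}.
\label{eq:numbers}
\end{equation}

First, we write down the energy and the couplings. On a static background, $\chi_i$ has the squared mass $m_i^2(x)=M_i^2(1-\eta_iz)$ and the vacuum energy $\frac12{\rm Tr}\sqrt{-\nabla^2+m_i^2}$. We split this exactly into the integral of the Coleman-Weinberg potential~\cite{CW} and a remainder $E_i^{\rm grad}[S]$. The remainder is finite and contains all derivative terms. Up to a quadratic polynomial in $z$, which is fixed by renormalization, the potential is
\begin{equation}
\frac{m_i^4\ln m_i^2}{64\pi^2}\to-\frac{M_i^4w_1(\eta_iz)}{192\pi^2}
=-\frac{m_h^2v^2}{8}\,\frac{c_i}{2}\,w_{\eta_i}(z).
\end{equation}

We define $m_h$ and the couplings by the expansion of the effective action around zero momentum. The known two-derivative term $(\partial m_i^2)^2/(384\pi^2m_i^2)$~\cite{Chan} multiplies the kinetic term of $S$ by
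\begin{equation}
Z(S)=1+\sum_i\frac{\zeta_iS^2}{1-\eta_iz}.
\label{eq:Z}
\end{equation}
The determinant depends only on $\Phi^\dagger\Phi$, so that $m_W=gv/2$ is unchanged. Keeping $v$ and $m_h$ fixed removes the term linear in $z$ and sets the coefficient of $z^2$ to $Z(1)=1+\zeta$. With $w=\sum_i(c_i/c)\,w_{\eta_i}$, the energy functional is
\begin{equation}
E^{\rm new}=E^{\rm SM}+\zeta\av{z^2}-\frac c2\av{w(z)}+\sum_iE_i^{\rm grad}[S].
\label{eq:Enew}
\end{equation}

The canonical field is given by $dh=v\sqrt Z\,dS$. The $hVV$ coupling is therefore rescaled by $Z^{-1/2}$, and the $hhh$ coupling by $Z^{-1/2}[1+(c-Z'/2)/Z]$, both taken at $S=1$. Since $Z'(1)=2\sum_i\zeta_i(1-\eta_i)$, we have at one loop
\begin{equation}
\delta_V=-\frac\zeta2,\qquad
\delta_h=c-\sum_i\Big(\frac32-\eta_i\Big)\zeta_i .
\label{eq:couplings}
\end{equation}
These coupling shifts are well known; see, e.g., Refs.~\cite{KN,ENS}. The treatment of Ref.~\cite{KT} corresponds to dropping $\zeta_i$ and $E_i^{\rm grad}$.

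Second, we bound the remainder. The size of the sphaleron is comparable to the Compton wavelength of an EW scale singlet, and for $\mu_i=0$ the singlet is massless at the center. A derivative expansion therefore comes with no error estimate. In Appendix~\ref{app:det} we show instead that $E_i^{\rm grad}[S]\ge0$ for every profile, and that $\tau_i\equiv E_i^{\rm grad}[S_0]/\zeta_i$ satisfies
\begin{equation}
\frac{K(0)}{1+M_*^2/M_i^2}\le\tau_i\le K(\eta_i).
\label{eq:grad}
\end{equation}
The upper bound is exactly the two-derivative approximation, and its proof rests on Eq.~\eqref{eq:shape}. The two bounds coincide in the decoupling limit.

Because $(R_0,S_0)$ is stationary, the shift at one-loop order is the value of the new terms on this configuration,
\begin{equation}
\Delta\Es^{(1)}=-Ac+\sum_i\zeta_i\,(P+\tau_i).
\label{eq:first}
\end{equation}
Eliminating $c$ and $\zeta$ with Eq.~\eqref{eq:couplings}, we obtain Eq.~\eqref{eq:main} with
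\begin{equation}
B=\sum_i\frac{\zeta_i}{\zeta}\big[2P+2\tau_i-(3-2\eta_i)A\big].
\label{eq:B}
\end{equation}
Eqs.~\eqref{eq:Adef} and \eqref{eq:B} are averages with positive weights. Using Eq.~\eqref{eq:grad} and $1\le3-2\eta_i\le3$, we arrive at Eqs.~\eqref{eq:Awin} and \eqref{eq:Bwin}. The interval for $A$ cannot be narrowed, as its ends are reached for $\eta_i\to0$ and $\eta_i=1$.

Third, we let the configuration change. The pair $(R_0,S_0)$ is a trial function for $E^{\rm new}$, so that
\begin{equation}
\Delta\Es\le\Delta\Es^{(1)}.
\label{eq:trial}
\end{equation}
This gives the upper bound in Eq.~\eqref{eq:full}. For the lower bound we drop the non-negative terms $\zeta\av{z^2}$ and $E_i^{\rm grad}$ and use Eq.~\eqref{eq:stab}:
\begin{equation}
E^{\rm new}[R,S]-\Es^{\rm SM}\ge\Big\langle\Theta-\frac c2\,w(z)\Big\rangle .
\label{eq:local}
\end{equation}
The right side contains neither $R$ nor derivatives. It can be minimized at each radius separately, which is done in Appendix~\ref{app:min} and completes the proof of Eq.~\eqref{eq:full}. The quadratic term there is about $5$~GeV for $c=0.2$ and $70$~GeV for $c=0.5$. For larger $c$, up to $4/3$, a cruder bound remains. Since $w\le\frac32z^2$, the energy is at least that of the SM sphaleron with $m_h^2$ replaced by $(1-3c/4)m_h^2$.

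Fourth, we examine the sign. As $c_i/\zeta_i=4\lambda_iv^2/m_h^2$, the $i$th field contributes to Eq.~\eqref{eq:first} with the sign of $P+\tau_i-4\lambda_iv^2A(\eta_i)/m_h^2$. We define
\begin{align}
\lambda_-&=\frac{m_h^2}{4v^2}\,\frac{P+\rho K(0)}{A(1)}\simeq0.4,\nonumber\\
\lambda_+&=\frac{m_h^2}{4v^2}\,\frac{P+K(1)}{A(0)}\simeq0.75,
\end{align}
where the first value is for $M_i\ge m_h$. By Eq.~\eqref{eq:couplings}, $\delta_h>0$ whenever all $\lambda_i$ exceed $\lambda_0=3m_h^2/(8v^2)\simeq0.1$.

If all $\lambda_i>\lambda_+$, then $\Delta\Es<0<\delta_h$. The sign rule of Ref.~\cite{KT} thus holds, and by Eq.~\eqref{eq:trial} it survives the change of the configuration. If instead $\lambda_0<\lambda_i<\lambda_-$ for all $i$, both one-loop deviations are positive and the rule fails. For heavy singlets this range is non-empty regardless of the fit, because $P>2A(0)$ and $A(\eta_i)\to A(0)$.

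In the range where the sign is reversed, each field adds less than $1\%$ to $\delta_h$. The new terms remain sizable at larger couplings, however. For $\mu_i=0$ and $\lambda_i=1$ they cancel $40$--$60\%$ of $-Ac$, for any number of fields. For the benchmark of Ref.~\cite{KT} with four fields, $\mu_i=0$ and $\lambda_i=2.4$, they cancel $17$--$26\%$.

Finally, we consider models whose leading effect is
\begin{equation}
Z=1+\zeta S^2,\qquad
V=\frac{m_h^2v^2}{8}\Big[(1+\zeta)z^2-\frac c2z^3\Big].
\end{equation}
Eqs.~\eqref{eq:couplings}, \eqref{eq:first} and \eqref{eq:B} apply with $\eta=0$ and $\tau=K(0)$. To first order, Eq.~\eqref{eq:main} then holds with $A=A(0)$ and
\begin{equation}
B=B_6\equiv2P+2K(0)-3A(0)\simeq1.6~{\rm TeV}.
\end{equation}
The dimension-six potential has $\zeta=0$ and $c=\delta_h$. For positive $\delta_h$, Eq.~\eqref{eq:full} applies to it as well and bounds the error of Eq.~\eqref{eq:KT}.

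In the MCHMs with decay constant $f_\pi$ we use the variable $S=(f_\pi/v)\sin(\sqrt{2\Phi^\dagger\Phi}/f_\pi)$. Then $Z=1/(1-\xi S^2)$ with $\xi=v^2/f_\pi^2$. In units of $m_h^2v^2/8$, the potentials of the MCHM4 and MCHM5~\cite{KT} become
\begin{equation}
\frac{4z^2}{(\sqrt{1-\xi S^2}+\sqrt{1-\xi})^2}
\quad{\rm and}\quad\frac{z^2}{1-\xi}.
\end{equation}
At first order $(\zeta,c)=(\xi,\xi)$ and $(\xi,0)$, so that $\delta_V/\delta_h=1$ and $1/3$. The coefficients in Eq.~\eqref{eq:KT} are thus $A(0)+B_6$ and $A(0)+B_6/3$. Their large size is due to the $hVV$ term, and they must obey
\begin{equation}
3A^{\rm MCHM5}-A^{\rm MCHM4}=2A^{\rm dim\,6}.
\end{equation}
The values $0.745$, $1.939$ and $0.149$~TeV, computed separately in Ref.~\cite{KT}, give $0.296$~TeV on the left and $0.298$~TeV on the right. They correspond to $B_6=1.79$~TeV, which is within the accuracy of our estimate.

\section{Discussions and Conclusions}

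We close with some remarks. First, the two couplings constrain the sphaleron energy without knowledge of the individual singlets. For example, $\delta_h=+20\%$ and $\delta_V=-0.3\%$ give a one-loop shift between about $-27$ and $-17$~GeV for singlets heavier than $m_h$. An error of $0.1\%$ in $\delta_V$ weighs as much as one of $1$--$2\%$ in $\delta_h$. Our mass and couplings are defined at zero momentum. Converting to on-shell definitions changes the singlet corrections by relative amounts of order $m_h^2/M_i^2$.

Second, at a temperature $T$ the integrand of Eq.~\eqref{eq:proper} is multiplied by the positive factor $\sum_{n\in\mathbb Z}e^{-n^2/(4tT^2)}$. The remainder stays non-negative, so the one-loop thermal potential can only underestimate the singlet contribution to the free energy of a given profile. Derivative corrections to the thermal sphaleron were estimated in Ref.~\cite{DerCorr}. Numerical comparisons of the derivative expansion with exact vacuum energies in other backgrounds can be found in Ref.~\cite{Farhi}.

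Third, our proofs are made within the spherical ansatz and do not include higher loops. They do not cover new fields with EW charges, mixing among the singlets, or negative $\lambda_i$.

In conclusion, the deviation in the sphaleron energy is governed by the $hhh$ and $hVV$ couplings together. For all models of the form \eqref{eq:model}, the two coefficients are confined by Eqs.~\eqref{eq:Awin} and \eqref{eq:Bwin}, and the fully minimized energy is confined by Eq.~\eqref{eq:full}.

\appendix

\section{Properties of the standard model profile}
\label{app:SM}

We here prove Eqs.~\eqref{eq:shape} and \eqref{eq:stab}. We use the exchange of minima and maxima familiar from submodular minimization~\cite{Topkis}. It is applied to a family of rescaled sphalerons, in the spirit of the classical fields of extremals.

Let $E_\nu$ be the functional \eqref{eq:ESM} with $z$ replaced by $\nu^2-S^2$ and with $S(\infty)=\nu$. The map $(R(r),S(r))\to(R(\nu r),\nu S(\nu r))$ turns $E_1$ into $E_\nu/\nu$. Hence
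\begin{equation}
X_\nu=\big(R_0(\nu r),\ \nu S_0(\nu r)\big)
\end{equation}
minimizes $E_\nu$. We may assume $R\le1$ for all pairs, since $R\to\min(R,1)$ does not raise the energy.

Let $\nu\le\mu$, and let $X$ and $Y$ be pairs of finite energy for $E_\nu$ and $E_\mu$. We write $X\wedge Y$ and $X\vee Y$ for their pointwise minimum and maximum, taken in each component. Then
\begin{align}
&E_\nu[X\wedge Y]+E_\mu[X\vee Y]\le E_\nu[X]+E_\mu[Y]\nonumber\\
&\hspace{22mm}-2(\mu^2-\nu^2)\av{(S_X^2-S_Y^2)_+}.
\label{eq:exch}
\end{align}
Indeed, the first three terms of Eq.~\eqref{eq:ESM} are only exchanged between the two pairs, and the potentials give the last term. The sum of the terms $S^2(1-R)^2$ is unchanged where $R$ and $S$ are ordered in the same way. Elsewhere it decreases by
\begin{equation}
|S_X^2-S_Y^2|\;|(1-R_X)^2-(1-R_Y)^2|.
\label{eq:cross}
\end{equation}

\emph{Monotonicity.} Take $X=X_1$ and $Y=X_\mu$ with $\mu>1$. Both are minimizers, so neither decrease can occur. The last term of Eq.~\eqref{eq:exch} gives $S_0(r)\le\mu S_0(\mu r)$. The two sides are analytic for $r>0$ and have different limits, so they are equal at most at isolated points. Eq.~\eqref{eq:cross} then gives $R_0(r)\le R_0(\mu r)$, that is, $R_0'\ge0$.

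We drop the subscript $0$ until Eq.~\eqref{eq:shape} is proved. Suppose $S'<0$ on a maximal interval. Since $S(0)<S<S(\infty)$, it has finite nonzero ends, where $r^2S'$ vanishes. Thus $(r^2S')'$ must pass from negative to positive values. By Eq.~\eqref{eq:S} it has the sign of $(1-R)^2/r^2-\kappa^2z$, which decreases on this interval. This is a contradiction, so $S'\ge0$.

\emph{Shape.} Eq.~\eqref{eq:S} implies
\begin{equation}
\big[r^4(S/r)'\big]'=r\,[(r^2S')'-2S]\le0,
\end{equation}
so $S/r$ is non-increasing and $p\equiv rS'/S$ lies in $[0,1]$. Eq.~\eqref{eq:R} implies $r^2R''\le2(1+R)$. Hence $[r^2R'-2r(1+R)]'\le0$, and
\begin{equation}
rR'\le2(1+R).
\label{eq:Rp}
\end{equation}

Next consider $F=rR'-r^2R''=-r^3(R'/r)'$. Where $R\ge0$, Eq.~\eqref{eq:R} gives $R''<0$ and thus $F>0$. The region $R<0$ is an interval starting at the origin. Differentiating Eq.~\eqref{eq:R}, we find
\begin{align}
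(rF)'={}&3(1-R^2)\,rR'\nonumber\\
&+r^2S^2\,[2(1+p)(1-R)-rR'],
\end{align}
which is positive there by Eq.~\eqref{eq:Rp}. So $F>0$ everywhere, and $(1-R)R'/r$ is decreasing.

Eq.~\eqref{eq:S} reads $rp'+p+p^2=\frac12[(1-R)^2-\kappa^2r^2z]$. In particular, $rp'$ is bounded near the origin. One more derivative gives
\begin{align}
&(r^2S^2p')'=r^2S^2\,\Psi,\nonumber\\
&\Psi=\kappa^2[S^2(1+p)-1]-(1-R)R'/r .
\end{align}
Suppose $p'>0$ on a maximal interval. The interval is bounded, since otherwise $S$ would grow like a power of $r$. The function $r^2S^2p'$ vanishes at its ends and is positive inside, so $\Psi$ must pass from positive to negative values. But $\Psi$ increases wherever $p$ does. Therefore $p'\le0$, and $SS'/r=(S/r)^2p$ is non-increasing. This proves Eq.~\eqref{eq:shape}.

\emph{Stability.} Put $X=X_\nu$ and $\mu=1$ in Eq.~\eqref{eq:exch}. Since $X_\nu$ minimizes $E_\nu$, we have
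\begin{equation}
E_1[Y]-E_1[X_\nu\vee Y]\ge2(1-\nu^2)\av{S_{X_\nu\vee Y}^2-S_Y^2}.
\label{eq:step}
\end{equation}
Start from any $Y_0=(R,S)$. For $k=1,\dots,n-1$, set $\nu_k^2=k/n$ and $Y_k=X_{\nu_k}\vee Y_{k-1}$. Adding the inequalities \eqref{eq:step} and using $E_1[Y_{n-1}]\ge\Es^{\rm SM}$, we obtain
\begin{align}
E_1[Y_0]-\Es^{\rm SM}&\ge2\sum_k\Big(1-\frac kn\Big)\av{S_{Y_k}^2-S_{Y_{k-1}}^2}\nonumber\\
&=\frac2n\sum_k\av{S_{Y_k}^2-S^2}.
\end{align}
As $S_0/r$ is non-increasing, $\nu S_0(\nu r)\ge\nu^2S_0(r)$ for $\nu\le1$. Hence $S_{Y_k}\ge\max(S,kS_0/n)$. For $n\to\infty$, Fatou's lemma bounds the right side from below by
\begin{equation}
\Big\langle2\int_0^1du\,(u^2S_0^2-S^2)_+\Big\rangle=\av{\Theta}.
\end{equation}
This proves Eq.~\eqref{eq:stab}.

\section{Bounds on the one-loop determinant}
\label{app:det}

We treat one singlet and omit its index. Its vacuum energy is $-\frac12\int_0^\infty\frac{dt}{t}(4\pi t)^{-1/2}\,{\rm Tr}\,e^{-t(-\nabla^2+m^2)}$. The Feynman-Kac formula expresses the trace as an average $\mathbb E$ over closed Brownian paths $\vec x+\vec y_s$, $0\le s\le1$, where we take $\vec x$ to be the centroid. Each component of $\vec y_s$ is Gaussian, with
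\begin{equation}
\mathbb E\,y_s^2=\frac t6,\qquad
\mathbb E\,(y_{s+\sigma}-y_s)^2=2t\sigma(1-\sigma).
\label{eq:var}
\end{equation}
We write $\overline f=\int_0^1ds\,f(\vec x+\vec y_s)$. The effective potential results from replacing $\overline{m^2}$ by $m^2(\vec x)$. Therefore
\begin{align}
E^{\rm grad}&=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,D(t),\label{eq:proper}\\
D(t)&=\int d^3x\;\mathbb E\big[e^{-tm^2(\vec x)}-e^{-t\overline{m^2}}\big]\label{eq:D1}\\
&=\int d^3x\;\mathbb E\big[\overline{e^{-tm^2}}-e^{-t\overline{m^2}}\big].\label{eq:D2}
\end{align}
The last step uses translation invariance. Jensen's inequality gives $D\ge0$ for every profile. This is the Golden-Thompson-Symanzik inequality~\cite{GTS}.

\emph{Lower bound.} From now on $S=S_0$. As a function of $z\ge0$, $e^{-tm^2}=e^{-tM^2}e^{t\lambda v^2z}$ has a second derivative of at least $(t\lambda v^2)^2e^{-tM^2}$. The bracket in Eq.~\eqref{eq:D2} is thus at least half of this number times $\overline{z_0^2}-\overline{z_0}^{\,2}$. By Eq.~\eqref{eq:var},
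\begin{equation}
\int d^3x\,\mathbb E\big[\overline{z_0^2}-\overline{z_0}^{\,2}\big]
=\int d\omega\,\big[1-e^{-tq}\big].
\end{equation}
Here $q=\sigma(1-\sigma)k^2$ and $d\omega=|\tilde z_0(k)|^2\,d^3k\,d\sigma/(2\pi)^3$, with $0\le\sigma\le1$ and $\tilde z_0$ the Fourier transform of $z_0$. The integral over $t$ gives
\begin{equation}
E^{\rm grad}\ge\frac{\lambda^2v^4}{64\pi^2}\int d\omega\,\ln\Big(1+\frac q{M^2}\Big).
\end{equation}
We use $\ln(1+x)\ge x/(1+x/2)$, and then Jensen's inequality for the convex function $1/(M^2+q/2)$ with the weight $q\,d\omega$. The required moments are $\int q\,d\omega=\frac16\int d^3x(\nabla z_0)^2$ and $\int q^2d\omega=\frac1{30}\int d^3x(\nabla^2z_0)^2$. The result is
\begin{equation}
E^{\rm grad}\ge\frac{\lambda^2v^4\int d^3x\,(\nabla z_0)^2}{384\pi^2(M^2+M_*^2)}
=\frac{\zeta K(0)}{1+M_*^2/M^2}.
\end{equation}

\emph{Upper bound.} We begin with the centroid argument of Feynman and Hibbs~\cite{FH}. Eq.~\eqref{eq:var} gives $\mathbb E\,\overline{m^2}=e^{t\nabla^2/12}m^2$. Using $e^{-a}-e^{-a'}\le e^{-a}(a'-a)$ in Eq.~\eqref{eq:D1} and integrating by parts, we find
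\begin{align}
D(t)&\le t\int d^3x\,e^{-tm^2}\big(e^{t\nabla^2/12}-1\big)m^2\nonumber\\
&=t^2\int_0^{t/12}\!ds\int d^3x\,e^{-tm^2}\,\nabla m^2\cdot e^{s\nabla^2}\nabla m^2 .
\label{eq:FH}
\end{align}
We now show that removing $e^{s\nabla^2}$ can only increase the last integral. Write $\nabla m^2=\vec x\,g(|\vec x|)$ and $f=e^{-tm^2}g$. Since $g\propto S_0S_0'/r$, Eq.~\eqref{eq:shape} shows that $g$ and $f$ are both non-increasing.

For a radial function $g$ we have $\nabla^2(\vec x\,g)=\vec x\,\nabla_5^2\,g$, where $\nabla_5^2$ is the Laplacian in five dimensions. The $\vec x$ integral in Eq.~\eqref{eq:FH} is therefore a fixed positive multiple of $\int d^5x\,f\,e^{s\nabla_5^2}g$. The heat kernel $G_s$ in five dimensions is positive, symmetric and normalized, so that
\begin{align}
&\int d^5x\,f\,\big(1-e^{s\nabla_5^2}\big)g=\frac12\int d^5x\,d^5x'\,G_s(x-x')\nonumber\\
&\hspace{14mm}\times[f(x)-f(x')]\,[g(x)-g(x')]\ge0 .
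\end{align}
Hence $D(t)\le\frac{t^3}{12}\int d^3x\,e^{-tm^2}(\nabla m^2)^2$, and Eq.~\eqref{eq:proper} gives
\begin{equation}
E^{\rm grad}\le\frac1{384\pi^2}\int d^3x\,\frac{(\nabla m^2)^2}{m^2}=\zeta K(\eta).
\end{equation}
This completes the proof of Eq.~\eqref{eq:grad}.

\section{Bound on the change of the configuration}
\label{app:min}

We here show that, for $\beta c<1$ and at every radius,
\begin{equation}
\Theta-\frac c2w(z)\ge-\frac c2w(z_0)-\frac{c^2S_0^2\,w_1'(z_0)^2}{8(1-\beta c)}.
\label{eq:point}
\end{equation}
For $S\ge S_0$ this holds because $w$ is increasing for all $z\le1$. For $S<S_0$ we set $x=S/S_0$, $u=x^2$ and $d=z-z_0=S_0^2(1-u)$. Then
\begin{equation}
\Theta=\frac{2d^2}{3S_0^2}\,\frac{1+2x}{(1+x)^2}\ge\frac{d^2}{2S_0^2}.
\label{eq:Th}
\end{equation}
The series \eqref{eq:w} shows that $w'\le w_1'$ and $w''\le w_1''$ on $[0,1]$. Thus $w(z)\le w(z_0)+w_1'(z_0)\,d+\Omega$, where $\Omega$ is the Taylor remainder of $w_1$ after its linear term. The closed form of $w_1$ gives
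\begin{align}
\Omega&=3d^2\big(\tfrac12-\varphi-\ln S_0^2\big),\nonumber\\
\varphi&=\frac{u\,(1-u+u\ln u)}{(1-u)^2}.
\end{align}
From $-\ln u\le(1-u)/\sqrt u$ we get $\varphi\ge x^2/(1+x)$, and so $e^\varphi\ge1+\varphi\ge(1+x)^2/(1+2x)$. We also have $y(a-\ln y)\le e^{a-1}$ for all $y>0$. Taking $y=S_0^2$ and $a=\frac12-\varphi$, we obtain
\begin{equation}
\Omega\le\frac{3d^2}{\sqrt e\,S_0^2}\,e^{-\varphi}\le2\beta\,\Theta .
\end{equation}
Together with Eq.~\eqref{eq:Th}, this yields
\begin{equation}
\Theta-\frac c2[w(z)-w(z_0)]\ge(1-\beta c)\frac{d^2}{2S_0^2}-\frac c2w_1'(z_0)\,d .
\end{equation}
Minimizing over $d$ gives Eq.~\eqref{eq:point}. Inserting it in Eq.~\eqref{eq:local} gives the lower bound in Eq.~\eqref{eq:full}.

\end{document}
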